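\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{0.4em}{}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\bP}{\mathbb P}
\newcommand{\Xo}{X^\circ}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Hd}{\mathrm{H}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textsc{Step #1.}}}

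\title{The Hodge form of singular Calabi-Yau pairs\\ as a Weil-Petersson form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an equisingular family of Calabi-Yau pairs with klt singularities, we show that the Weil-Petersson metric defined by the singular Ricci-flat metrics of the fibers is finite and equals the curvature of the Hodge metric. This extends the theorem of Tian and Todorov to singular varieties and pairs of any dimension. The family need not be locally trivial.
\end{abstract}

\section{Introduction}

\subsection{}
A deformation of a Calabi-Yau manifold can be measured in two ways. One can take the $L^2$ norm of its harmonic Kodaira-Spencer form in the Ricci-flat metric, which gives the Weil-Petersson form $\omega_{\WP}$. One can also ignore the metric and use a holomorphic family of volume forms $\Omega_s$, which gives the \emph{Hodge form}
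\begin{equation}\label{eq:hodge}
\omega_{\Hd}=-i\ddb\log\int_{X_s}|\Omega_s|^2 .
\end{equation}
The differential geometry of Calabi-Yau moduli spaces rests on the fact that the two answers agree.

\begin{theorem}[Tian \cite{Ti}, Todorov \cite{To}]\label{thm:tian}
For a polarized family of smooth Calabi-Yau manifolds, $\omega_{\WP}=\omega_{\Hd}$.
\end{theorem}

The proof uses Hodge theory for the Ricci-flat metric. It extends to orbifolds, but other singularities cause trouble already in dimension one. There a singular Ricci-flat metric is a flat cone metric, and its harmonic Beltrami differentials can be unbounded. Wang overcame this difficulty and found that the equality survives.

\begin{theorem}[Wang \cite{Wa}]\label{thm:wang}
Let $0<\alpha_j<1$ and $\sum\alpha_j=2$. On the Teichm\"uller space of the sphere with marked points $z_j$, the Weil-Petersson form of the flat metrics $\prod|z-z_j|^{-2\alpha_j}|dz|^2$ is the complex hyperbolic form. In our normalization, the latter is the Hodge form of $\prod(z-z_j)^{-\alpha_j}dz$.
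\end{theorem}

\subsection{}
The Calabi-Yau fibers met in birational geometry are in general pairs $(X,D)$ with klt singularities. They carry singular Ricci-flat metrics \cite{EGZ}, and (\ref{eq:hodge}) still makes sense. By analogy with Theorem~\ref{thm:tian}, the form (\ref{eq:hodge}) is often simply called the Weil-Petersson form, see \cite{ST} and, for pairs, \cite{Jo}. The problem is whether it really is the Weil-Petersson form of the singular Ricci-flat metrics.

As far as we know, this was open in dimension at least two outside the orbifold case, even for smooth $X$. The closest results are due to Cao, Guenancia and P\u aun. In \cite{CGP1} they vary conic Ricci-flat metrics and show that a family with vanishing Hodge form is locally a product. In \cite{CGP2} they extend Berndtsson's curvature formula \cite{Be} to singular weights, using auxiliary metrics of Poincar\'e type. For singular $X$ no local model of the Ricci-flat metric is available in general, so even the finiteness of the Weil-Petersson norm is in question.

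We solve the problem for all klt singularities. The terms in the following statement are defined in Section~\ref{sec:pairs}.

\begin{theorem}\label{thm:main}
Let $(\cX,\cD)\to S$ be an equisingular projective family of klt Calabi-Yau pairs. Then every Kodaira-Spencer class has representatives of finite $L^2$ norm in the singular Ricci-flat metric. The $L^2$ closure of the set of these representatives has a unique element of least norm, which is smooth and harmonic where the metric is smooth. Moreover,
\[
\omega_{\WP}=\omega_{\Hd}.
\]
\end{theorem}

Equisingular means that there is a simultaneous log resolution. The analytic type of the singularities may vary. So the theorem applies to every algebraic family of such pairs over a dense Zariski open subset of its base. We make no claim at the remaining points.

\begin{corollary}\label{cor:main}
The form $\omega_{\WP}$ is smooth, closed and independent of the polarization. Its kernel is the kernel of the Kodaira-Spencer map, so it is a K\"ahler form wherever that map is injective.
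\end{corollary}

The plan of the proof comes from \cite{Wa}. One corrects a smooth lift of a tangent vector by a singular vector field, so that the derivative of the multivalued volume form takes the shape found by Tian. Then one shows that the singularities contribute nothing to the resulting integral. Wang does both by explicit estimates in the plane. We replace these by estimates that need no local model at the singular points of $X$.

\subsection{An outline of the paper.}
Section~\ref{sec:pairs} defines the two forms and gives a second variation formula. Section~\ref{sec:ana} contains the estimates near the singularities. In Section~\ref{sec:proof} we construct the corrected lift and prove Theorem~\ref{thm:main}.

\section{Families of singular Calabi-Yau pairs}\label{sec:pairs}

\subsection{}
This section fixes the notation and lists the properties of Ricci-flat metrics that we quote. It ends with a formula for the Hodge form in terms of an arbitrary lift.

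\subsection{Calabi-Yau pairs.}
Let $X\subseteq\bP^N$ be a normal irreducible projective variety of dimension $n$, and let $D=\sum\alpha_jD_j$ with $0<\alpha_j<1$. We allow $D=0$. Let $Z$ be the union of the singular loci of $X$ and of the support of $D$. It has codimension at least two. Put
\[
X'=X-Z,\qquad \Xo=X'-D .
\]
We call $(X,D)$ a \emph{klt Calabi-Yau pair} if it is klt and $K_X+D\sim_{\mathbb R}0$. Then $\Xo$ carries a nowhere vanishing multivalued holomorphic $n$-form $\Omega$ with monodromy in $\mathrm U(1)$. On a log resolution it has the local expression
\begin{equation}\label{eq:Omega}
\Omega=(\text{unit})\cdot\prod z_j^{-a_j}\,dz_1\wedge\dots\wedge dz_n,\qquad a_j<1,
\end{equation}
where the exponent $a_j$ along the strict transform of a component of $D$ is the coefficient of that component. We write $|\Omega|^2=i^{n^2}\Omega\wedge\bar\Omega$ and let $\nu$ be the probability measure proportional to it. \emph{All $L^2$ norms below are taken with respect to $\nu$.}

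\medskip\noindent\textbf{Assumption.} Throughout the paper, either the $\alpha_j$ are rational, or $X$ is smooth and $D$ has simple normal crossings. This is used only to quote the next theorem.

\begin{theorem}[\cite{EGZ}, \cite{C+}, \cite{GP}]\label{thm:metric}
Let $\theta$ be the Fubini-Study form. There is a smooth K\"ahler metric $\omega$ on $\Xo$, with $\omega^n$ proportional to $\nu$, such that:
\begin{enumerate}
\item[(M1)] $\omega=\theta+i\ddb\varphi$, where $\varphi$ is a bounded $\theta$-plurisubharmonic function on $X$;
\item[(M2)] $\omega\ge c\,\theta$ for some $c>0$;
\item[(M3)] near a point of $D_j\cap X'$, in coordinates $(z,y)$ with $D_j=\{z=0\}$, $\omega$ is quasi-isometric to $|z|^{-2\alpha_j}|dz|^2+|dy|^2$.
\end{enumerate}
\end{theorem}

Existence, uniqueness and (M1) are in \cite{EGZ}, (M2) is in \cite{C+}, and (M3) is in \cite{GP}. In the normal crossing case \cite{GP} gives all three properties. This $\omega$ is the \emph{singular Ricci-flat metric}. Norms without a subscript refer to it.

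\subsection{Equisingular families.}
Let $S$ be a complex manifold and let $(\cX,\cD)$, with $\cX\subseteq\bP^N\times S$, be a flat family of klt Calabi-Yau pairs. We assume that the forms $\Omega_s$ come, locally over $S$, from one multivalued relative holomorphic form with unitary monodromy. The family is \emph{equisingular} if there is a projective bimeromorphic map $\pi:\cY\to\cX$ with the following properties.
\begin{enumerate}
\item $\cY$ is smooth over $S$. The union $\cE$ of the exceptional locus and $\pi^{-1}(\cD)$ is a relative simple normal crossing divisor, and (\ref{eq:Omega}) holds with a unit holomorphic in $(z,s)$.
\item $\pi$ is an isomorphism near the subset $X'$ of each fiber.
\item Some effective exceptional divisor, possibly zero, is $\pi$-anti-ample.
\end{enumerate}
For an algebraic family, Hironaka's theorem and generic smoothness provide $\pi$ over a dense Zariski open subset of $S$.

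\begin{example}
Let $D=\sum\alpha_j\{L_j=0\}$ be a hyperplane arrangement in $\bP^n$ with rational weights of sum $n+1$. Suppose that the weights of the hyperplanes through any nonempty proper linear subspace add up to less than its codimension. Then $\Omega=\prod L_j^{-\alpha_j}dz$. A family of arrangements with a fixed intersection lattice is equisingular. It need not be locally trivial, since the cross-ratio of four concurrent lines can vary. For $n=1$, where real weights are allowed, this is the setting of Theorem~\ref{thm:wang}.
\end{example}

\subsection{The Weil-Petersson form.}
A tangent vector $v$ of $S$ at a point with fiber $(X,D)$ has a Kodaira-Spencer class
\[
\kappa(v)\in H^1\big(X',T_{X'}(-\log D)\big).
\]
We define
\begin{equation}\label{eq:wp}
h_{\WP}(v)=\inf\Big\{\int_{\Xo}|\mu|^2d\nu\ :\ \mu\text{ is a smooth Dolbeault representative of }\kappa(v)\Big\}.
\end{equation}
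Here $|\mu|^2=\sum|\mu^j_{\bar k}|^2$ in a unitary frame. The definition involves neither a resolution nor a boundary condition along $Z$. For a smooth Calabi-Yau manifold it is the usual one, because harmonic forms minimize the norm.

Restrict the family to a disc with coordinate $t$ such that $v=\partial_t$ at $t=0$. The equality $\omega_{\WP}=\omega_{\Hd}$ means that
\begin{equation}\label{eq:goal}
h_{\WP}(v)=\Theta,\qquad \Theta:=-\partial_t\partial_{\bar t}\log\int_{X_t}|\Omega_t|^2\Big|_{t=0}.
\end{equation}
From now on $S$ is this disc, and $X,Y,E$ are the central fibers of $\cX,\cY,\cE$. Thus $\Xo=Y-E$. Multiplying $\Omega_t$ by a holomorphic function of $t$, we arrange that $\int|\Omega_t|^2=1+O(|t|^2)$.

We also write $\theta$ for the pull-back to $\cY$ of the Fubini-Study form plus $i\,dt\wedge d\bar t$. Let $s_j$ be sections defining the components of $\cE$. By property (3), after shrinking $S$ there are Hermitian metrics and small numbers $c_j>0$ such that
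\[
\lambda:=\sum c_j\log|s_j|^2\le-e,
\]
and $\omega_Y:=\theta+i\ddb\lambda$ extends from $\cY-\cE$ to a K\"ahler form on $\cY$. By (\ref{eq:Omega}), $e^{-\varepsilon\lambda}$ is $\nu$-integrable for small $\varepsilon>0$. We fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,-2]$ and $\eta=1$ on $[-1,\infty)$.

\subsection{A second variation formula.}
A \emph{lift} is a smooth $(1,0)$ vector field $W=\partial_t+W^j\partial_j$ on $\cY-\cE$. A field is \emph{logarithmic} if it is a smooth section of $T_{\cY}(-\log\cE)$ over $\cY$. Write $\Omega=e^Gdz$ locally, and set
\[
\mu_W=\partial_{\bar k}W^j\,\partial_j\otimes d\bar z^k,\qquad f_W=\partial_jW^j+W(G),\qquad \dv w=\partial_jw^j+w(G),
\]
where $w$ is a $(1,0)$ field tangent to the fibers. These objects are globally defined. We put $\tr\mu\bar\mu=\sum\mu^j_{\bar k}\overline{\mu^k_{\bar j}}$, which does not involve a metric.

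Cover $Y$ by finitely many charts of $\cY$ adapted to $\cE$. Let $v_k$ be the field $\partial_t$ of the $k$-th chart and let $\{\rho_k\}$ be a subordinate partition of unity. Then $V=\sum\rho_kv_k$ is a logarithmic lift, and $f_V$ is smooth on $Y$. If $W=V+w$ along $\Xo$, then
\[
\mu_W=\mu_V+\db w,\qquad f_W=f_V+\dv w .
\]

\begin{lemma}\label{lm:var}
We have $\int f_V\,d\nu=0$. Let $\psi$ be a smooth real function on $\cY$ and $W$ a lift. If $W$ is logarithmic, or if $\psi$ vanishes near $\cE$, then
\begin{equation}\label{eq:var}
\partial_t\partial_{\bar t}\int\psi|\Omega_t|^2\Big|_{t=0}
=\int\Big(\ddb\psi(W,\bar W)+2\operatorname{Re}(\bar f_WW\psi)+\psi\big(|f_W|^2-\tr\mu_W\bar\mu_W\big)\Big)d\nu .
\end{equation}
\end{lemma}

\begin{proof}
If $w$ is a logarithmic field tangent to the fibers, then $\dv w$ has integral zero against $|\Omega_t|^2$. Indeed, this holds for $\eta(\lambda+R)w$, and we can let $R\to\infty$ because $w\lambda$ is bounded. Now differentiate under the integral sign in each chart and add the integral of a divergence. This gives
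\[
\partial_t\int F|\Omega_t|^2=\int(WF+f_WF)|\Omega_t|^2
\]
for smooth $F$, if $W$ is logarithmic or $F$ vanishes near $\cE$. The case $F=1$, $W=V$ is the first claim.

Apply this formula to $\psi$, and its conjugate to $W\psi+f_W\psi$. For the field $U=(\bar WW^j)\partial_j$ we have
\[
\bar WW\psi=\ddb\psi(W,\bar W)+U\psi,\qquad \bar Wf_W=\dv U-\tr\mu_W\bar\mu_W .
\]
Since $\dv(\psi U)$ has integral zero, (\ref{eq:var}) follows.
\end{proof}

Taking $\psi=1$, we get for every $w\in C^\infty_c(\Xo)$
\begin{equation}\label{eq:Theta}
\Theta=\int\big(\tr\mu_W\bar\mu_W-|f_W|^2\big)d\nu,\qquad W=V+w .
\end{equation}

\section{Some analytic estimates}\label{sec:ana}

\subsection{}
We need two kinds of estimates. The first concern complete metrics close to $\omega$, and they serve to construct the corrected lift. The second allow integration by parts for $\omega$ itself.

\subsection{Complete metrics.}
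We use Demailly's device \cite{De} of adding a small complete metric, chosen here with a bounded potential. Let $F(x)=1/\log(-x)$ for $x\le-e$, and put
\[
\omega'=\theta+i\ddb F(\lambda)=(1-F')\theta+F'\omega_Y+F''\,i\partial\lambda\wedge\db\lambda .
\]
We have $x^{-2}\le F'\le1$ and $F''\ge(x\log(-x))^{-2}$. Hence $\omega'$ is a complete K\"ahler metric on $\Xo$, and $\omega'\ge\lambda^{-2}\omega_Y$. For $0<\delta\le1$ let
\[
\omega_\delta=\omega+\delta\omega'=(1+\delta)\theta+i\ddb\varphi_\delta,\qquad\varphi_\delta=\varphi+\delta F(\lambda).
\]
The subscript $\delta$ marks norms computed with $\omega_\delta$. The measure is still $\nu$. Every smooth $1$-form $b$ on $Y$ satisfies
\begin{equation}\label{eq:form}
|b|_\delta\le C_\delta|\lambda| .
\end{equation}

\begin{lemma}\label{lm:int}
Let $v$ be a holomorphic logarithmic vector field on an open subset of $Y$. Then $\lambda^2(|v|^2_\delta+|v\varphi_\delta|^2)$ is locally $\nu$-integrable there.
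\end{lemma}

\begin{proof}
Locally $\omega_\delta=i\ddb\Psi$, where $\Psi-\varphi_\delta$ is smooth on $Y$. The function $u=e^\Psi$ is bounded above and away from zero, and $v\bar vu=u(|v|_\delta^2+|v\Psi|^2)$. Let $\rho\ge0$ be a local cut-off function and put $g=\rho\lambda^2\eta(\lambda+R)$. Integration by parts gives
\[
\int g\,v\bar vu\,d\nu=\int u\,(\bar v+\overline{\dv v})(v+\dv v)g\,d\nu\le C\int\lambda^2d\nu ,
\]
because $v\lambda$ and $\dv v$ are smooth across $E$. Let $R\to\infty$.
\end{proof}

Let $U\subseteq X$ be a small Stein open set and $U^\circ=U\cap\Xo$. We record two facts.

\begin{enumerate}
\item[A.] \emph{If $\zeta$ is a $\db$-closed $(0,1)$-form on $U^\circ$ with $\|\zeta\|_{\omega_1}<\infty$, then $\zeta=\db\sigma$ with $\|\sigma\|\le C\|\zeta\|_{\omega_1}$.} This is the $L^2$ existence theorem \cite[Th\'eor\`eme~4.1]{De}. It is applied to $\Omega\wedge\zeta$, an $(n,1)$-form with values in a flat unitary line bundle. The manifold $U^\circ$ admits a complete K\"ahler metric, and the weight is a bounded potential of $\omega_1$.
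\item[B.] \emph{A holomorphic function on $U^\circ$ that is locally $L^2$ on $U\cap X'$ extends to $U$.} It extends across $D$ because $\alpha_j>0$, so that $\nu$ locally dominates the Lebesgue measure on $X'$. It extends across $Z$ because $X$ is normal.
\end{enumerate}

\begin{lemma}\label{lm:cpt}
Let $h_l$ be sections over $\Xo$ of a holomorphic vector bundle on $X$ with a continuous metric. If $\|h_l\|=1$ and $\|\db h_l\|_{\omega_1}\to0$, then a subsequence converges in $L^2$ to a holomorphic section over $X$. In particular, every $L^2$ function $h$ of mean zero satisfies
\begin{equation}\label{eq:poin}
\|h\|\le C\|\db h\|_{\omega_1}\le C\|\db h\|_\delta .
\end{equation}
\end{lemma}

\begin{proof}
By A and B, on a small $U$ we have $h_l=g_l+\sigma_l$, with $g_l$ holomorphic on $U$ and $\|\sigma_l\|\to0$. By the closed graph theorem, the $L^2$ bound on $g_l$ is a locally uniform bound on $U$. Montel's theorem and a finite cover of $X$ give the subsequence. The inequality follows by contradiction, since holomorphic functions on $X$ are constant.
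\end{proof}

We will apply these facts to the bundle $\cT=T\bP^N|_X$. A vector field $s$ on $\Xo$ is a section of $\cT$, of length $|s|_\theta$.

\subsection{Vector fields near the divisor.}
Call a smooth $(1,0)$ field $s$ on $\Xo$ \emph{tame} if, for every $\rho\in C_c^\infty(X')$, the field $\rho s$ is a limit of fields $\tau\in C_c^\infty(\Xo)$ in the norm $\|\tau\|+\|\db\tau\|$. Since $\omega$ is Ricci-flat, $\|\nabla^{1,0}\tau\|=\|\db\tau\|$ for such $\tau$. So the full covariant derivatives converge as well.

\begin{lemma}\label{lm:tame}
If $|s|_\theta$, $s(\lambda)/\lambda$ and $|\db s|$ are locally $L^2$ on $X'$, then $s$ is tame.
\end{lemma}

\begin{proof}
It is enough to work in a chart as in (M3), with $\alpha=\alpha_j$. Write $s=k\partial_z+\sum h_a\partial_{y_a}$. The hypotheses say that $h_a$ and $k/(z\log|z|)$ are locally $L^2$. Since $\alpha<1$, so is $|s|$. Hence we may multiply $s$ by a cut-off function supported in the chart. By (M3), the summands of $s$ can be treated separately. Put $\eta_R=\eta(\lambda/R)$. Then $\|d\eta_R\|^2=O(1/R)$ on the chart.

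For the first summand,
\[
\|\db\eta_R\otimes k\partial_z\|^2\le C\int_{\lambda\le-R}\Big|\frac{k}{z\log|z|}\Big|^2d\nu\longrightarrow0 .
\]
Thus $\eta_Rk\partial_z\to k\partial_z$ in the required norm.

For $h=h_a$, the functions $h$, $\partial_{\bar z}h$ and $|z|^{-\alpha}\partial_{\bar y}h$ are square integrable for the Lebesgue measure. The first two bounds imply that the distribution $\partial_{\bar z}h$ has no part supported on $\{z=0\}$, as one sees by cutting off with $\eta_R$. Plancherel's theorem in $z$, and in $y$ for fixed $z$, gives the same bounds for $\partial_zh$ and $|z|^{-\alpha}\partial_yh$. So $\|dh\|<\infty$. Therefore $h$ is a limit in $W^{1,2}$ of its bounded truncations $h'$. Each $h'$ is the limit of $\eta_Rh'$, which can be smoothed.
\end{proof}

\subsection{A result about the singular set.}
No condition is needed along $Z$. The use of a logarithm in the next proof follows a familiar pattern for Hermite-Einstein metrics on reflexive sheaves, cf.\ \cite{BS}, and for singular K\"ahler-Einstein metrics, cf.\ \cite{C+}.

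\begin{proposition}\label{prop:rem}
Let $s$ be tame with $\|\db s\|<\infty$. Then $\db s$ is an $L^2$ limit of forms $\db\tau$ with $\tau\in C_c^\infty(\Xo)$.
\end{proposition}

\begin{proof}
We may assume that $Z\ne\emptyset$. Write $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$. We first construct cut-off functions, then bound the growth of $s$, and finally show that $\nabla s\in L^2$.

\step1 Choose homogeneous polynomials $P_k$ of the same degree that generate the ideal sheaf of $Z$. Put $\ell=\log\sum|P_k|^2_{\mathrm{FS}}$, normalized so that $\ell\le0$. By (M2),
\[
|\partial\ell|^2+|\Delta\ell|\le Ce^{-\ell}.
\]
On a resolution of the ideal of $Z$, the form $i\ddb\ell$ extends to a smooth closed form $T$. It is cohomologous to a combination of divisors lying over $Z$. As $\varphi$ is bounded, the Bedford-Taylor product $\omega^{n-1}$ charges no analytic subset and is cohomologous to $\theta^{n-1}$ \cite{BT}. As $\dim Z\le n-2$, the form $\theta^{n-1}$ vanishes on those divisors. Hence $\Delta\ell\in L^1$ and $\int\Delta\ell\,d\nu=0$.

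The function $(\ell+R)^+$ is Lipschitz with compact support in $X'$. We can integrate by parts against it, since the cut-off functions of Lemma~\ref{lm:tame} show that $D$ contributes nothing. By dominated convergence,
\[
\int_{\ell>-R}|\partial\ell|^2d\nu=-R\int(1+\ell/R)^+\Delta\ell\,d\nu=o(R).
\]
Therefore the functions $\chi_R=\eta(\ell/R)\in C_c^\infty(X')$ satisfy
\begin{equation}\label{eq:cut}
\|\partial\chi_R\|\to0,\qquad R\int|\Delta\chi_R|\,d\nu\to0,\qquad|\Delta\chi_R|\le Ce^{2R}.
\end{equation}

\step2 View $s$ as a section of $\cT$. By (M2) and $\omega_1\ge\omega$, fact A applies to the components of $\db s$. By B, $s$ is locally on $X$ the sum of an $L^2$ section and a holomorphic one. So $|s|_\theta\in L^2$.

The volume equation and (M2) give $\omega\le C(\nu/\theta^n)\,\theta\le Ce^{-M\lambda}\theta$ for some $M$. Put $Q=1+|s|^2$. H\"older's inequality now shows that $Q^\varepsilon\in L^1$ for some $\varepsilon>0$. We claim that
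\begin{equation}\label{eq:log}
\int\log Q\,|\Delta\chi_R|\,d\nu\longrightarrow0 .
\end{equation}
On the set $\{\log Q\le4R/\varepsilon\}$ this follows from the second property in (\ref{eq:cut}). On its complement, the third property bounds the integrand by $CQ^{\varepsilon/2}\log Q\le C'Q^\varepsilon$, and dominated convergence applies.

\step3 Put $A_{\bar k}=\langle\nabla_{\bar k}s,s\rangle/Q$ and $B_k=\langle\nabla_ks,s\rangle/Q$, so that $\partial_k\log Q=B_k+\overline{A_{\bar k}}$. Compute $\sum_k(\partial_{\bar k}B_k-\partial_kA_{\bar k})$ in normal coordinates. The second derivatives of $s$ cancel because the Ricci curvature vanishes, and we get
\[
\Big(\frac{|\nabla^{1,0}s|^2}{Q}-|B|^2\Big)-\Big(\frac{|\db s|^2}{Q}-|A|^2\Big)=\Delta\log Q-2\operatorname{Re}\sum_k\partial_kA_{\bar k}.
\]
The first bracket is at least $|\nabla^{1,0}s|^2/Q^2$, and $2|A|\le|\db s|$. Hence
\[
\int\chi_R\frac{|\nabla^{1,0}s|^2}{Q^2}\,d\nu\le\|\db s\|^2+\int\log Q\,|\Delta\chi_R|\,d\nu+\|\partial\chi_R\|\,\|\db s\| .
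\]
To justify the integration by parts, perform it for compactly supported fields that approximate $s$ near the support of $\chi_R$, and pass to the limit by tameness and Fatou's lemma.

The last two terms tend to zero as $R\to\infty$. Applying the result to $as$ with $a>0$, we find
\[
\int\frac{|\nabla^{1,0}s|^2}{(1+a^2|s|^2)^2}\,d\nu\le\|\db s\|^2 .
\]
Letting $a\to0$ gives $\nabla s\in L^2$.

The bounded fields $s_m=s\min(1,m/|s|)$ satisfy $|\nabla s_m|\le|\nabla s|$, so $\nabla s_m\to\nabla s$ in $L^2$. For fixed $m$, (\ref{eq:cut}) gives $\nabla(\chi_Rs_m)\to\nabla s_m$. It remains to cut $\chi_Rs_m$ off near $D$ as in Lemma~\ref{lm:tame} and to smooth it.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

\subsection{}
We first recall how the arguments of Tian and Wang work. Then we construct the lift that they require, and deduce Theorem~\ref{thm:main}.

\subsection{The argument of Tian and Wang.}
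For a K\"ahler metric $ig_{j\bar k}dz^j\wedge d\bar z^k$, call $\mu$ \emph{symmetric} if $g_{j\bar l}\mu^j_{\bar k}=g_{j\bar k}\mu^j_{\bar l}$. In this case $\tr\mu\bar\mu=|\mu|^2$. The derivative of $\Omega_t$ along a lift $W$ is
\[
f_W\Omega+\mu_W\lrcorner\,\Omega .
\]
Tian's lemma provides a lift for which $f_W$ is constant and $\mu_W$ is symmetric, and Wang's key lemma does the same for flat cone spheres. In our normalization the constant is zero, so (\ref{eq:Theta}) formally reads $\Theta=\|\mu_W\|^2$. But such a lift is singular, and we must exclude that part of $\Theta$ is concentrated on $E$.

\subsection{A key lemma.}
The following statement is our substitute for Wang's lemma.

\begin{lemma}\label{lm:key}
There is a smooth $(1,0)$ field $w$ on $\Xo$ such that, with $\mu=\mu_V+\db w$:
\begin{enumerate}
\item[(1)] $f_V+\dv w=0$, and $\mu$ is symmetric for $\omega$;
\item[(2)] $\|\mu\|^2=\Theta$;
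\item[(3)] $|w|_\theta$ and $w(\lambda)/\lambda$ belong to $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We solve the problem for $\omega_\delta$, prove a weighted estimate independent of $\delta$, and pass to the limit.

\step1 Fix $\delta$, and write $w^\flat=g_{j\bar k}w^jd\bar z^k$ using $\omega_\delta$. Then $\db w^\flat$ is the antisymmetric part of $\db w$, and the formal adjoint of $\db$ in $L^2(\nu)$ sends $w^\flat$ to $-\dv w$. For $\tau\in C_c^\infty(\Xo)$, two integrations by parts give $\int\tr\db\tau\,\overline{\db\tau}\,d\nu=\|\dv\tau\|^2$. This is the Bochner-Kodaira identity
\begin{equation}\label{eq:BK}
\|\db\tau\|_\delta^2=\|\db\tau^\flat\|_\delta^2+\|\dv\tau\|^2 .
\end{equation}

On the $i$-th chart put $\xi_i=V-v_i=\sum_k\rho_k(v_k-v_i)$. Then
\[
\mu_V=\db\xi_i=\sum_k\db\rho_k\otimes(v_k-v_i).
\]
Let $\Phi_i$ be a potential of $\theta$ on this chart of $\cY$, and let $b_i$ be the restriction of $(1+\delta)\db(v_i\Phi_i)$ to $Y$. On overlaps,
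\[
(v_k-v_i)^\flat=\db\big((v_k-v_i)\varphi_\delta\big)+b_k-b_i .
\]
Consequently
\[
\beta:=\xi_i^\flat-\db(\xi_i\varphi_\delta)+b_i=\sum_k\rho_kb_k-\sum_k\big((v_k-v_i)\varphi_\delta\big)\db\rho_k
\]
does not depend on $i$. The form $\db\beta=\db\xi_i^\flat$ is the antisymmetric part of $\mu_V$. By (\ref{eq:form}) and Lemma~\ref{lm:int}, the norms $\|\beta\|_\delta$, $\|\mu_V\|_\delta$ and $\|\db\beta\|_\delta$ are finite.

Since $f_V$ has mean zero, (\ref{eq:poin}) and the Riesz representation theorem give $u$, with $u$ and $\db u$ in $L^2$, such that
\[
\langle\db u-\beta,\db h\rangle_\delta=\langle f_V,h\rangle
\]
whenever $h$ and $\db h$ are in $L^2$. By ellipticity $u$ is smooth on $\Xo$. Define $w_\delta$ by $w_\delta^\flat=\db u-\beta$, and put $\mu_\delta=\mu_V+\db w_\delta$. Then
\begin{equation}\label{eq:sys}
f_V+\dv w_\delta=0,\qquad \mu_\delta\text{ is symmetric for }\omega_\delta .
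\end{equation}

As $\omega_\delta$ is complete, there are exhausting cut-off functions $\chi_l$ with $\sup|d\chi_l|_\delta\to0$. For $\tau_l=\chi_lw_\delta$ we have $\db\tau_l^\flat\to\db w_\delta^\flat$ and $\dv\tau_l\to\dv w_\delta$ in $L^2$. By (\ref{eq:BK}), also $\db\tau_l\to\db w_\delta$ in $L^2$. We apply (\ref{eq:Theta}) to $V+\tau_l$ and let $l\to\infty$, which gives
\begin{equation}\label{eq:exact}
\|\mu_\delta\|_\delta^2=\Theta .
\end{equation}

Neither (\ref{eq:sys}) nor (\ref{eq:exact}) changes if we add to $w_\delta$ a holomorphic field of divergence zero. Lemma~\ref{lm:bound}, proved at the end of the paper, shows that in this way we can arrange
\begin{equation}\label{eq:bound}
\int|w_\delta|^2_\theta\,d\nu\le C .
\end{equation}
From here on, constants do not depend on $\delta$.

\step2 We use the weight $\psi=-\log|\lambda|$, in the spirit of Donnelly and Fefferman \cite{DF}. It satisfies
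\[
i\ddb\psi\ge-\theta+\lambda^{-2}\,i\partial\lambda\wedge\db\lambda .
\]
Choose a smooth convex function $m$ that is constant on $(-\infty,-1]$ and equals the identity on $[0,\infty)$. Put $\psi_k=m(\psi+k)-k$. Then $\psi_k$ is constant near $\cE$, and $\psi\le\psi_k\le0$.

Formula (\ref{eq:var}) holds for $\psi_k$ and any lift $W$ that equals $V+w_\delta$ along $\Xo$. Indeed, Lemma~\ref{lm:var} applies to $\psi_k$ minus its value near $\cE$, and for constants the formula is (\ref{eq:exact}). Thus
\[
\partial_t\partial_{\bar t}\int\psi_k|\Omega_t|^2\Big|_{t=0}=\int\Big(\ddb\psi_k(W,\bar W)+|\psi_k|\,|\mu_\delta|_\delta^2\Big)d\nu .
\]
The left side does not involve $\delta$. It is bounded independently of $k$: compute it by (\ref{eq:var}) with the lift $V$, and use that $V\lambda$ and $\ddb\lambda(V,\bar V)$ are bounded and $\psi\in L^1$.

On the right side we have
\[
i\ddb\psi_k\ge-\theta+m'(\psi+k)\lambda^{-2}\,i\partial\lambda\wedge\db\lambda .
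\]
The term $-\theta$ is controlled by (\ref{eq:bound}). Letting $k\to\infty$, we obtain
\begin{equation}\label{eq:weight}
\int\Big(\Big|\frac{w_\delta(\lambda)}{\lambda}\Big|^2+\log|\lambda|\cdot|\mu_\delta|_\delta^2\Big)d\nu\le C .
\end{equation}

\step3 The equations (\ref{eq:sys}) prescribe $\db w_\delta^\flat$ and $\dv w_\delta$. They form an overdetermined elliptic system whose coefficients converge in $C^\infty_{\mathrm{loc}}(\Xo)$ as $\delta\to0$. By (\ref{eq:bound}) and interior estimates, a subsequence of $w_\delta$ converges in $C^\infty_{\mathrm{loc}}(\Xo)$ to a field $w$ satisfying (1). Fatou's lemma gives (3). Finally, (\ref{eq:weight}) implies
\[
\int_{\lambda<-R}|\mu_\delta|^2_\delta\,d\nu\le\frac{C}{\log R},
\]
and $\{\lambda\ge-R\}$ is compact in $\Xo$. So (\ref{eq:exact}) passes to the limit without loss, which is (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
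Let $w$ and $\mu$ be given by Lemma~\ref{lm:key}. Since $\omega^n$ is proportional to $|\Omega|^2$, the function $\log\det g-G-\bar G$ is constant. Therefore
\[
\nabla_j\mu^j_{\bar k}=\partial_{\bar k}(f_V+\dv w)=0 .
\]
As $\mu$ is symmetric, this says that $\db^*\mu=0$ on $\Xo$. Also $\db\mu=0$, so $\mu$ is harmonic.

The representatives in (\ref{eq:wp}) are the forms $\mu_V+\db s$, where $s$ is a smooth logarithmic field on $X'$. By (M3), $|\mu_V|$ and $|\db s|$ are locally bounded on $X'$. So Lemma~\ref{lm:tame} shows that $s$ is tame, and together with Lemma~\ref{lm:key} it shows that $w$ is tame.

Suppose that $\mu_V+\db s$ has finite norm. Then Proposition~\ref{prop:rem} applies to $s-w$. Since $\db^*\mu=0$, the form $\db(s-w)$ is orthogonal to $\mu$. Hence
\begin{equation}\label{eq:pyth}
\|\mu_V+\db s\|^2=\|\mu\|^2+\|\db(s-w)\|^2=\Theta+\|\db(s-w)\|^2 .
\end{equation}

Conversely, let $\varepsilon>0$. Take a locally finite cover of $X'$ by relatively compact open sets $U_l$, $l\ge1$, and a subordinate partition of unity $\{\rho'_l\}$. As $w$ is tame, there are $\tau_l\in C_c^\infty(U_l\cap\Xo)$ with $\|\db(\tau_l-\rho'_lw)\|<2^{-l}\varepsilon$. The field $s=\sum\tau_l$ is smooth and logarithmic on $X'$, and $\|\db(s-w)\|<\varepsilon$.

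So representatives of finite norm exist, and $\mu$ lies in their closure. By (\ref{eq:pyth}), $\mu$ is the unique element of least norm in this closure, and $h_{\WP}(v)=\Theta$. This is (\ref{eq:goal}). \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The form $\omega_{\Hd}$ is smooth and closed, and it does not involve the polarization. If $\kappa(v)=0$, then $h_{\WP}(v)=0$ by definition. If $h_{\WP}(v)=0$, then $\mu=0$, so the fields $\xi_i+w$ are holomorphic on $\Xo$. By Lemma~\ref{lm:key}(3) and fact B, they extend across $D\cap X'$. Their normal components vanish there, because $1/(z\log|z|)$ is not in $L^2(\nu)$. Thus $w$ is a smooth logarithmic field on $X'$ with $\mu_V=-\db w$, and $\kappa(v)=0$.
\end{proof}

It remains to prove the bound used in Lemma~\ref{lm:key}. Let $\mathfrak g$ be the space of holomorphic vector fields $a$ on $\Xo$ with $\dv a=0$ and $|a|_\theta\in L^2$. It is a closed subspace of $L^2(\cT)$. By (M2), the field $w_\delta$ of Step~1 lies in $L^2(\cT)$, so we may subtract its projection to $\mathfrak g$.

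\begin{lemma}\label{lm:bound}
If $w_\delta\in L^2(\cT)$ is orthogonal to $\mathfrak g$ and satisfies (\ref{eq:sys}) and (\ref{eq:exact}), then (\ref{eq:bound}) holds.
\end{lemma}

\begin{proof}
View $\db w_\delta=\mu_\delta-\mu_V$ as a $\cT$-valued form. We have $c\theta\le\omega_\delta\le\omega_1$. So (\ref{eq:exact}) and (\ref{eq:form}) bound its norm $\|\db w_\delta\|_{\omega_1}$ independently of $\delta$.

Suppose that the norms $M_\delta$ of $w_\delta$ in $L^2(\cT)$ tend to infinity along a sequence. By Lemma~\ref{lm:cpt}, a subsequence of $w_\delta/M_\delta$ converges in $L^2$ to a holomorphic section $a$ of norm one. It is tangent to $\Xo$ and orthogonal to $\mathfrak g$. But $\dv a=-\lim f_V/M_\delta=0$, so $a\in\mathfrak g$. This is a contradiction.
\end{proof}

\end{document}
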